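\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\title[Sharp localization in Gaussian disordered systems]{Sharp localization bounds for Gaussian disordered systems at low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bates and Chatterjee proved that at low temperature, the Gibbs measure of a nonnegatively correlated Gaussian field is nearly covered by a bounded number of overlap balls. We remove their assumptions of nonnegative correlation and of differentiability of the free energy $p$, and we find the optimal radius and the optimal exponent for the number of balls. If $p'_+(\beta)\le(1-\kappa)\beta$ and $0\le\delta<\kappa<1$, then all but $\eps$ of the mass has overlap above $\delta$ with one of $O(\eps^{-(1-\kappa)/(\kappa-\delta)}\log(1/\eps))$ states. We also show that the mass of the ball around a sampled state dominates an explicit Beta law, with equality for the Random Energy Model, and we give a necessary and sufficient condition for localization.
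\end{abstract}

\maketitle

\section{Introduction}

When a disordered system is cooled, its Gibbs measure is expected to gather around a few states of favorable energy. The usual evidence is that two independent samples have positive mean overlap. This shows only that some of the mass is localized.

Bates and Chatterjee \cite{BC} proved, for a large class of Gaussian systems, that all of it is. For each $\eps>0$ they find $k$ and $\delta>0$ such that all but $\eps$ of the mass has overlap at least $\delta$ with one of $k$ states. Their argument requires asymptotically nonnegative correlations and a differentiable free energy. It gives a threshold $\delta$ that shrinks with $\eps$, and no useful bound on $\delta$ or $k$. Finding good bounds and removing the condition on correlations are their open problems (3) and (5).

Later work has concentrated on directed polymers. Bates \cite{B} showed that the overlap occurs in every macroscopic time interval, and asked for the optimal dependence of $k$ and $\delta$ on $\eps$. Li, Sun, Wei and Zhang \cite{LSWZ} recently extended polymer localization to general environments and to the whole strong disorder phase. In both papers the localization theorem is qualitative, and $\delta$ depends on $\eps$.

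Here we return to general Gaussian fields. We show that $\delta$ may be any fixed number below the mean overlap, and that $k$ is polynomial in $1/\eps$ with an explicit exponent. Neither the range of $\delta$ nor the exponent can be improved. Our upper and lower bounds for $k$ differ by a factor of order $\log(1/\eps)$, which we have not been able to remove.

Sections~\ref{model}--\ref{results} contain the setting and the statements, and Section~\ref{applications} treats examples.

\subsection{Model and assumptions}\label{model}
We work in the setting of \cite{BC}. For each $n$, let $P_n$ be a probability measure on a Polish space $\Sigma_n$, and let $H_n$ be a centered Gaussian field on $\Sigma_n$. Put
\[
Z_n(\beta)=\int \e^{\beta H_n}\,\dd P_n,\qquad
\mu_n^\beta(\dd\sigma)=\frac{\e^{\beta H_n(\sigma)}}{Z_n(\beta)}P_n(\dd\sigma),\qquad
F_n(\beta)=\frac1n\log Z_n(\beta),
\]
and define the overlap by $\RR(\sigma,\tau)=n^{-1}\operatorname{Cov}(H_n(\sigma),H_n(\tau))$. The four assumptions of \cite{BC} are the following. Each theorem below says which of them it uses.
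\begin{itemize}
\item[(A1)] For each $\beta\in\R$, $F_n(\beta)$ converges to a constant $p(\beta)$, almost surely and in $L^1$.
\item[(A2)] $\RR(\sigma,\sigma)=1$ for all $\sigma$.
\item[(A3)] $\RR\ge-\mathscr E_n$, where $0\le\mathscr E_n\to0$.
\item[(A4)] $H_n(\sigma)=\sum_i g_{i,n}\varphi_{i,n}(\sigma)$ in $L^2$, where the $g_{i,n}$ are i.i.d.\ standard normal and the $\varphi_{i,n}$ are measurable.
\end{itemize}
The function $p$ is convex, and we write $p'_-$ and $p'_+$ for its one-sided derivatives.

\subsection{Notation}
Throughout, $\beta>0$ is fixed and $\mu=\mu_n^\beta$. The symbols $\P$ and $\E$ refer to the disorder. Brackets $\langle\cdot\rangle$ denote an average over independent samples $\sigma,\sigma^1,\sigma^2,\dots$ from $\mu$, and $\RR_{j,k}=\RR(\sigma^j,\sigma^k)$. The ball around $\sigma$, its mass, and the conditional overlap of $\sigma$ are
\[
\BB(\sigma,\delta)=\{\tau:\RR(\sigma,\tau)>\delta\},\qquad
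W_\delta(\sigma)=\mu(\BB(\sigma,\delta)),\qquad
r(\sigma)=\int\RR(\sigma,\tau)\,\mu(\dd\tau).
\]
Our balls are open, so they are contained in those of \cite{BC}. Given $0\le\delta<\kappa<1$, we always write
\begin{equation}\label{am}
a=\frac{\kappa-\delta}{1-\delta},\qquad m=1-a=\frac{1-\kappa}{1-\delta}.
\end{equation}
Finally, $I_a$ is the distribution function of the $\mathrm{Beta}(a,1-a)$ law, whose density on $(0,1)$ is proportional to $w^{a-1}(1-w)^{-a}$.

\subsection{Motivation}
Where $p$ is differentiable, $\E\langle\RR_{1,2}\rangle$ converges to $\kappa=1-p'(\beta)/\beta$ \cite[Corollary 3.10]{BC}. Since $r\le W_\delta+\delta(1-W_\delta)$, it follows that the mean of $W_\delta$ is asymptotically at least $a$. This alone would allow $W_\delta$ to vanish on a fraction $1-a$ of the mass.

In the Random Energy Model (REM) much more is true. There the Gibbs weights are asymptotically Poisson--Dirichlet, and a size-biased weight has a Beta law. Poisson--Dirichlet weights also arise for the pure states of spin glasses that satisfy the extended Ghirlanda--Guerra identities \cite{T10,J}. A general Gaussian field need not satisfy those identities, and its overlaps need not be ultrametric (see \cite{AC}). We will see that the Poisson--Dirichlet picture nevertheless survives as a bound: among systems with a given $\kappa$, a variant of the REM is the least localized.

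\subsection{Results}\label{results}
Our main result is the following.

\begin{thm}\label{main}
Assume \textup{(A1)}, \textup{(A2)} and \textup{(A4)}. Let $0\le\delta<\kappa<1$, and suppose $p'_+(\beta)\le(1-\kappa)\beta$. There is a constant $C$, depending only on $a$, such that the following holds for all $\eps,\eta\in(0,\frac12)$ and all sufficiently large $n$. With $\P$-probability at least $1-\eta$, there are states $\sigma^1,\dots,\sigma^k$ such that
\[
\mu\Big(\bigcup_{j=1}^k\BB(\sigma^j,\delta)\Big)\ge1-\eps
\qquad\text{and}\qquad
k\le C\,\eta^{-1/a}\,\eps^{-\frac{1-\kappa}{\kappa-\delta}}\log\frac1{\eps\eta}.
\]
\end{thm}

Taking $\eta=\eps$ gives \cite[Theorem 1.3]{BC} without (A3), without differentiability, and with $\delta$ independent of $\eps$. Section~\ref{optimal} shows that localization can fail completely at $\delta=\kappa$, and that for $\delta<\kappa$ the number of balls can be of order $\eps^{-(1-\kappa)/(\kappa-\delta)}$. Those examples satisfy all the hypotheses of \cite{BC}.

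For the ball around a sampled state we obtain the exact extremal law. The basic inequality holds at finite $n$ and makes no reference to the free energy.

\begin{thm}\label{beta}
Assume \textup{(A2)} and \textup{(A4)}, and let $0\le\delta<\kappa<1$. For all $n\ge1$, $u\in(0,1)$ and $\gamma>0$,
\begin{equation}\label{beta1}
\E\,\mu\Big(W_\delta\le u,\ \frac{H_n}{n}\le(1-\kappa-\gamma)\beta\Big)\le I_a(u)+\frac{1}{a(1-\kappa)\gamma\beta^2n}.
\end{equation}
If also \textup{(A1)} holds and $p'_+(\beta)\le(1-\kappa)\beta$, then for all $u\in(0,1)$ and $k\ge1$,
\begin{align}
\limsup_{n\to\infty}\E\,\mu(W_\delta\le u)&\le I_a(u),\label{beta2}\\
\limsup_{n\to\infty}\E\big\langle\one\{\RR_{j,k+1}\le\delta\text{ for all }j\le k\}\big\rangle&\le\prod_{j=1}^k\Big(1-\frac aj\Big).\label{beta3}
\end{align}
For every $\beta$, $\kappa$ and $\delta$ there is a model attaining equality in \eqref{beta2} and \eqref{beta3}.
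\end{thm}

In \cite{BC} the centers are independent samples from $\mu$. By \eqref{beta3}, the worst case for that method is of order $\eps^{-1/a}$ centers. Theorem~\ref{main} lowers the exponent to $1/a-1$ by choosing them differently.

Next we identify the systems that localize. Say that $(\mu_n^\beta)$ is \emph{localized} if it satisfies the conclusion of \cite[Theorem 1.3]{BC}. That is, for each $\eps>0$ there are $k$ and $\delta>0$ such that for all large $n$, with probability at least $1-\eps$, some $k$ balls $\BB(\sigma^j,\delta)$ carry mass at least $1-\eps$.

\begin{thm}\label{iff}
Assume \textup{(A2)} and \textup{(A4)}. Then $(\mu_n^\beta)$ is localized if and only if
\begin{equation}\label{criterion}
\lim_{\gamma\downarrow0}\limsup_{n\to\infty}\E\,\mu\big(H_n/n\ge\beta-\gamma\big)=0.
\end{equation}
In particular, under \textup{(A1)}, the condition $p'_+(\beta)<\beta$ is sufficient and the condition $p'_-(\beta)<\beta$ is necessary.
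\end{thm}

The last result settles open problem (3) of \cite{BC} in the form in which it is posed, which concerns the conditional overlap.

\begin{thm}\label{cond}
Assume \textup{(A1)--(A4)}, and suppose $p'_+(\beta)\le(1-\kappa)\beta$ with $\kappa\in(0,1)$. For every $x\in(0,\kappa)$,
\[
\limsup_{n\to\infty}\E\,\mu(r\le x)\le\frac{1-\kappa}{\kappa-x}\,x^\kappa.
\]
\end{thm}

So one may take $\delta=c(\kappa)\eps^{1/\kappa}$ in \cite[Theorem 1.4]{BC}. The REM shows that this order is optimal.

\subsection{Applications}\label{applications}

\subsubsection{Spin glasses}
If $|\Sigma_n|\le\e^{cn}$, the union bound on $\max H_n$ gives $p'_+\le\sqrt{2c}$. Theorem~\ref{main} then applies for all $\beta>\sqrt{2c}$, with any $\kappa\le1-\sqrt{2c}/\beta$. This covers Ising mixed $p$-spin models with arbitrary odd terms. It also covers the Edwards--Anderson model on cubes, with $n$ the number of edges and $\RR$ the bond overlap. Assumption (A3) fails for pure odd $p$-spin models and for the Edwards--Anderson model.

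\subsubsection{Directed polymers}
Consider simple random walk on $\mathbb Z^d$ in an i.i.d.\ Gaussian environment, so that $\RR$ is the fraction of time two paths spend together. By \cite[Proposition 3.1]{LSWZ}, $p(\beta)<\beta^2/2$ implies $p'_+(\beta)<\beta$ in this model. Fix any such $\beta$ and any $\delta<1-p'_+(\beta)/\beta$. Theorem~\ref{main} says that all but $\eps$ of the polymer measure spends a fraction $\delta$ of its time on one of polynomially many (in $1/\eps$) paths. We do not claim that our exponent is optimal for polymers.

\subsection{Open problems}
\begin{enumerate}
\item Remove the logarithm from Theorem~\ref{main}. We expect that this is possible.
\item Find the best dependence on the failure probability $\eta$.
\end{enumerate}

\section{Proof sketches}

\subsection{Proof sketch of Theorem~\ref{beta}}
Fix $\sigma$ and integrate by parts in the single variable $H_n(\sigma)$. If the energy of $\sigma$ is about $(1-\kappa)\beta n$, the result is
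\[
\E\big\langle(\kappa-r)f(W_\delta)+f'(W_\delta)\,DW_\delta\big\rangle\approx0,
\]
where $D$ is the derivative in the direction of $\sigma$. Suppose that all overlaps inside the ball equal $1$ and all overlaps outside it equal $\delta$. Then the integrand is a multiple of the Stein operator of the $\mathrm{Beta}(a,1-a)$ law. When $f$ solves the corresponding Stein equation, we check that this configuration of overlaps is the worst one.

The identity is of the type behind the Ghirlanda--Guerra relations \cite{GG}. Integration by parts was used for polymer localization in \cite{C}. The idea of weighting a path by a negative power of its conditional overlap, which we use for Theorem~\ref{cond}, appears in \cite{LSWZ}. The Stein equation for Beta laws is studied in \cite{D,GR}.

\subsection{Proof sketch of Theorem~\ref{main}}
Balls may intersect in complicated ways, so a bound on $W_\delta$ does not give an efficient cover. We pass to the dual problem. An obstruction to covering is a measure $\nu$ that gives mass at most $1$ to every ball. We maximize $\sum_\sigma\mu_\sigma^m\nu_\sigma^{1-m}$ over such $\nu$, with a penalty that limits the total mass of $\nu$ to order $M$.

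For each fixed $\nu$, integration by parts bounds the penalty term. The dependence of the maximizer on the disorder contributes an extra term, and convexity gives it a favorable sign. It follows that the maximum is $O(\log M)$. The Lagrange multipliers of the problem form a measure on centers, and sampling from this measure produces the cover. This last step is the classical passage from fractional to integral covers; compare \cite{L}.

\section{General preliminaries}

Assume (A2) and (A4) from now on. The vector $\phi(\sigma)=n^{-1/2}(\varphi_{i,n}(\sigma))_i$ is a unit vector in $\ell^2$, and $\RR(\sigma,\tau)=\phi(\sigma)\cdot\phi(\tau)$. Put
\[
N=\beta^2n,\qquad X=\beta H_n,\qquad Z=Z_n(\beta),\qquad K=1-\frac XN=1-\frac{H_n}{\beta n}.
\]
Thus $X$ has covariance $N\RR$. By Jensen's inequality, $Z$ has finite moments of all positive and negative orders.

\subsection{Integration by parts}
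For fixed $\sigma$, write $X=X^\sigma+X(\sigma)\RR(\sigma,\cdot)$, where $X^\sigma$ is independent of $X(\sigma)$. Let $D=D_\sigma$ be the derivative with respect to $X(\sigma)$ when $X^\sigma$ is held fixed. Then $D_\sigma K(\tau)=-\RR(\sigma,\tau)/N$ and $D_\sigma\log Z=r(\sigma)$. For bounded $h$ with bounded derivative,
\begin{equation}\label{Dh}
D_\sigma\int h\,\dd\mu=\int h(\tau)\big(\RR(\sigma,\tau)-r(\sigma)\big)\mu(\dd\tau)+\int D_\sigma h\,\dd\mu.
\end{equation}

\begin{lemma}\label{ibp}
Let $f=f(\sigma,X)$ be locally Lipschitz in $X(\sigma)$ for fixed $(\sigma,X^\sigma)$, and suppose $\E\langle f^2+(Df)^2\rangle<\infty$. Then
\[
\E\langle(K-r)f+Df\rangle=0.
\]
\end{lemma}

\begin{proof}
Let $G=f\e^{X(\sigma)}/Z$. Gaussian integration by parts in $X(\sigma)$ gives
\[
\E\big[(1-K(\sigma))G\big]=\E[DG]=\E\Big[\frac{\e^{X(\sigma)}}{Z}\big((1-r(\sigma))f+Df\big)\Big].
\]
Now integrate over $\sigma$ with respect to $P_n$.
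\end{proof}

\subsection{The energy of a typical state}

\begin{lemma}\label{energy}
\textup{(a)} For $n\ge2$ we have $\E\langle\e^{\pm H_n/n}\rangle\le\e^{(\beta+1)^2}$.

\textup{(b)} Under \textup{(A1)}, $\E\,\mu\big(p'_-(\beta)-\gamma\le H_n/n\le p'_+(\beta)+\gamma\big)\to1$ for every $\gamma>0$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $\langle\e^{\pm H_n/n}\rangle\le(Z_n(\beta\pm1)/Z)^{1/n}$. Part (a) follows from H\"older's inequality, since $\E Z_n(t)=\e^{t^2n/2}$ and $\E Z^{-1}\le\e^{\beta^2n/2}$.

For (b), let $y=p'_+(\beta)+\gamma$ and choose $t>0$ with $p(\beta+t)-p(\beta)<ty$. Then
\[
\mu(H_n/n>y)\le\exp\big(n[F_n(\beta+t)-F_n(\beta)-ty]\big)\to0\quad\text{almost surely}.
\]
The lower tail is handled in the same way.
\end{proof}

Part (a) bounds every moment of $K$ under $\E\langle\cdot\rangle$, uniformly in $n\ge2$. So if (A1) holds and $p'_+(\beta)\le(1-\kappa)\beta$, part (b) gives
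\begin{equation}\label{Kconv}
\lim_{n\to\infty}\E\langle(\kappa-K)_+^q\rangle=0\qquad\text{for every }q\ge1.
\end{equation}

\section{Proofs of Theorems~\ref{beta} and~\ref{cond}}

\subsection{The Stein equation}

\begin{lemma}\label{stein}
Let $a,u\in(0,1)$. There is a Lipschitz function $f\colon[0,1]\to[0,\frac1{a(1-a)}]$, smooth on each side of $u$, such that
\begin{equation}\label{steineq}
(a-w)f(w)+w(1-w)f'(w)=\one\{w\le u\}-I_a(u)\qquad(w\ne u).
\end{equation}
Moreover, $(1-w)f(w)$ is nonincreasing and $wf(w)$ is nondecreasing.
\end{lemma}

\begin{proof}
Write $I=I_a(u)$. For $w\in(0,1)$ set
\[
f(w)=\frac{1}{w^a(1-w)^{1-a}}\int_0^w\big(\one\{t\le u\}-I\big)t^{a-1}(1-t)^{-a}\,\dd t.
\]
Differentiation gives \eqref{steineq}. The same integral over all of $(0,1)$ vanishes. Hence the substitution $t/(1-t)=sw/(1-w)$ yields
\[
f(w)=(1-I)\int_0^1\frac{s^{a-1}\,\dd s}{1-w+sw}\quad(w\le u),\qquad
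f(w)=I\int_1^\infty\frac{s^{a-1}\,\dd s}{1-w+sw}\quad(w\ge u).
\]
These formulas extend $f$ to a nonnegative Lipschitz function on $[0,1]$. They give $f(0)=(1-I)/a$ and $f(1)=I/(1-a)$, so \eqref{steineq} also holds at the endpoints.

For each $s>0$, the ratio $(1-w)/(1-w+sw)$ decreases in $w$, and $w/(1-w+sw)$ increases in $w$. This proves the two monotonicity claims. They imply
\[
f(w)=(1-w)f(w)+wf(w)\le f(0)+f(1)\le\frac1{a(1-a)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{beta}}
Write $W=W_\delta(\sigma)$. Split $r(\sigma)=\alpha+\alpha'$, where $\alpha$ and $\alpha'$ are the integrals of $\RR(\sigma,\cdot)$ against $\mu$ over $\BB(\sigma,\delta)$ and over its complement. Then
\[
\alpha\le W,\qquad\alpha'\le\delta(1-W),\qquad DW=(1-W)\alpha-W\alpha',
\]
where the last identity is \eqref{Dh}. If $0<W<1$, then $\alpha>\delta W$ and so $DW>0$. As a function of $X(\sigma)$, therefore, $W$ is identically $0$, identically $1$, or strictly increasing. In particular $W\ne u$ almost surely.

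Let $f$ be as in Lemma~\ref{stein}, evaluated at $W$. The two monotonicity properties say that $(1-W)f'-f\le0$ and $f+Wf'\ge0$. Consequently,
\begin{align}
(\kappa-r)f+f'\,DW
&=\kappa f+\alpha\big[(1-W)f'-f\big]-\alpha'\big[f+Wf'\big]\notag\\
&\ge\kappa f+W\big[(1-W)f'-f\big]-\delta(1-W)\big[f+Wf'\big]\notag\\
&=(1-\delta)\big[(a-W)f+W(1-W)f'\big]\notag\\
&=(1-\delta)\big[\one\{W\le u\}-I_a(u)\big].\label{pointwise}
\end{align}

Let $\chi$ be the function equal to $0$ on $(-\infty,\kappa]$, equal to $1$ on $[\kappa+\gamma,\infty)$, and linear in between. Apply Lemma~\ref{ibp} to $\chi(K(\sigma))f(W)$. Since $DK(\sigma)=-1/N$,
\[
\E\big\langle\chi(K)\big[(K-r)f+f'\,DW\big]\big\rangle=\frac1N\E\langle\chi'(K)f\rangle\le\frac1{a(1-a)\gamma N}.
\]
We have $f\ge0$, and $K\ge\kappa$ wherever $\chi(K)>0$. By \eqref{pointwise}, the left side is thus at least
\[
(1-\delta)\big[\E\,\mu(W_\delta\le u,\ K\ge\kappa+\gamma)-I_a(u)\big].
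\]
Since $(1-\delta)(1-a)=1-\kappa$, this proves \eqref{beta1}.

For \eqref{beta2}, apply \eqref{beta1} with $\kappa-2\gamma$ in place of $\kappa$, where $\gamma$ is small. By Lemma~\ref{energy}(b), the restriction on $H_n$ is asymptotically negligible. Let $\gamma\downarrow0$ and use the continuity of $I_a(u)$ in $a$.

The expectation in \eqref{beta3} equals
\[
\E\langle(1-W_\delta)^k\rangle=\int_0^1k(1-u)^{k-1}\,\E\,\mu(W_\delta\le u)\,\dd u.
\]
By \eqref{beta2}, its upper limit is at most the $k$th moment of the $\mathrm{Beta}(1-a,a)$ law, which is the stated product. The case of equality is in Section~\ref{optimal}.\qed

\subsection{Proof of Theorem~\ref{cond}}
By \eqref{Dh} and (A3),
\[
0\le Dr=\int\RR(\sigma,\tau)^2\mu(\dd\tau)-r^2\le r(1-r)+2\mathscr E_n.
\]
Let $f(r)=1$ for $r\le x$ and $f(r)=(x/r)^\kappa$ for $r>x$. On $\{r\le x\}$ we have $(\kappa-r)f+Df\ge\kappa-x$ almost everywhere. On $\{r>x\}$ we have $f'=-\kappa f/r$, and so
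\[
(\kappa-r)f+Df\ge-(1-\kappa)rf-\frac{2\mathscr E_n}{x}\ge-(1-\kappa)x^\kappa-\frac{2\mathscr E_n}{x}.
\]
Lemma~\ref{ibp} now gives
\[
(\kappa-x)\,\E\,\mu(r\le x)\le(1-\kappa)x^\kappa+\frac{2\mathscr E_n}{x}+\E\langle(\kappa-K)_+\rangle,
\]
and the last term vanishes in the limit by \eqref{Kconv}.\qed

\section{Proof of Theorem~\ref{main}}

The main work is a bound at fixed $n$ for finite state spaces. Recall \eqref{am}, and set
\[
\Delta=\big\langle(\kappa-K)_+^{1/m}\big\rangle^m,\qquad
C_0(a)=\sup_{y\ge0}\Big(\frac{2y}{a}+\frac{48}{a^2}\Big)^{1/m}\e^{-y}.
\]

\begin{prop}\label{finite}
Let $\Sigma_n$ be finite, $M\ge3$ and $\eta\in(0,1)$. Suppose $M^a\,\E\Delta\le(1-\kappa)/4$. With probability at least $1-\eta$, there are at most $15M\log M$ balls $\BB(\tau,\delta)$ whose union has $\mu$-measure at least $1-C_0(a)\eta^{-1/m}M^{-a/m}$.
\end{prop}

In Sections~\ref{packing}--\ref{rounding}, $\Sigma=\Sigma_n$ is finite. We discard the states of $P_n$-measure zero, write $\BB(\sigma)=\BB(\sigma,\delta)$, and use subscripts for functions on $\Sigma$. The total mass of a measure $\nu$ is denoted by $|\nu|$.

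\subsection{A packing problem}\label{packing}
Let
\[
\CC=\big\{\nu\in[0,\infty)^\Sigma:\ \nu(\BB(\tau))\le1\text{ for all }\tau\in\Sigma\big\}.
\]
Since $\tau\in\BB(\tau)$, this is a compact convex set with nonempty interior. It does not depend on the disorder. For $\nu\in\CC$ define
\[
S_\sigma=\mu_\sigma^m\nu_\sigma^{1-m},\qquad T_\sigma=\mu_\sigma^{m/2}\nu_\sigma^{1-m/2},\qquad S=\sum_\sigma S_\sigma,\qquad T=\sum_\sigma T_\sigma.
\]
By H\"older's inequality,
\begin{equation}\label{holder}
\sum_{\sigma\in\BB(\tau)}S_\sigma\le1\quad\text{and}\quad\sum_{\sigma\in\BB(\tau)}T_\sigma\le1\qquad\text{for all }\tau.
\end{equation}
For real $M\ge1$, consider
\begin{equation}\label{Phi}
\Phi_M=\max_{\nu\in\CC}\Big(S-\frac{T^2}{M}\Big)\ge0.
\end{equation}
Let $T_*(M)$ be the least value of $T$ among the maximizers.

\begin{lemma}\label{kkt}
Let $\nu$ be a maximizer in \eqref{Phi}. Then every $\nu_\sigma$ is positive. Put $z_\sigma=(\mu_\sigma/\nu_\sigma)^{m/2}$ and $s=T/M$. There is a measure $\lambda$ on $\Sigma$ with $|\lambda|\le\Phi_M$ such that
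\begin{equation}\label{kkteq}
(1-m)z_\sigma^2-(2-m)sz_\sigma=\lambda(\BB(\sigma))\qquad\text{for all }\sigma.
\end{equation}
Moreover, $|\nu|\le M/2$, and $\xi_\sigma:=S_\sigma-sT_\sigma$ satisfies $0\le\xi_\sigma\le S_\sigma$.
\end{lemma}

\begin{proof}
Suppose $\nu_\sigma=0$, and replace $\nu$ by $(1-t)\nu+t\one_{\{\sigma\}}\in\CC$ for small $t>0$. Then $S$ increases by $\mu_\sigma^mt^{1-m}-O(t)$, while $T^2$ increases by at most $O(t^{1-m/2})$. This contradicts maximality.

The objective is therefore smooth near $\nu$, and its partial derivative in $\nu_\sigma$ is the left side of \eqref{kkteq}. The constraints are linear, so there are Lagrange multipliers $\lambda_\tau\ge0$, vanishing unless $\nu(\BB(\tau))=1$, for which this derivative equals $\sum_\tau\lambda_\tau\one\{\sigma\in\BB(\tau)\}$. Since $\sigma\in\BB(\tau)$ exactly when $\tau\in\BB(\sigma)$, this is \eqref{kkteq}. Multiplying by $\nu_\sigma$ and summing gives
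\[
|\lambda|=\sum_\tau\lambda_\tau\nu(\BB(\tau))=(1-m)S-(2-m)\frac{T^2}M\le\Phi_M.
\]
The right side of \eqref{kkteq} is nonnegative, so $z_\sigma\ge2s$. Hence $\xi_\sigma=\nu_\sigma z_\sigma(z_\sigma-s)\ge0$. Also $Ms=T=\sum_\sigma\nu_\sigma z_\sigma\ge2s|\nu|$, and $s>0$.
\end{proof}

\subsection{Integration by parts at the maximizer}

\begin{lemma}\label{key}
If $M\ge1$ and $M^a\,\E\Delta\le(1-\kappa)/4$, then
\[
\E\,T_*(M)^2\le6M\qquad\text{and}\qquad\E\,\Phi_M\le1+6\log M.
\]
\end{lemma}

\begin{proof}
Write $\partial_\sigma=\partial/\partial X_\sigma$. For smooth $F\colon\R^\Sigma\to\R$, define
\[
\LL F=\sum_{\sigma,\tau}\RR(\sigma,\tau)\,\partial_\sigma\partial_\tau F-\sum_\sigma(1-K_\sigma+mr_\sigma)\,\partial_\sigma F.
\]
Suppose the first two derivatives of $F$ grow at most exponentially. Integrate $\E[X_\sigma Z^{-m}\partial_\sigma F]$ by parts and sum over $\sigma$ to obtain
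\begin{equation}\label{Lzero}
\E[Z^{-m}\LL F]=0.
\end{equation}
For fixed $\nu\in\CC$, let $F_\nu=Z^m(S-T^2/M)$, regarded as a function of $X$.

\medskip\noindent\textbf{Step 1.} \emph{Pass from fixed $\nu$ to the maximizers.}

Let $F^{(t)}=t^{-1}\log\int_\CC\e^{tF_\nu}\,\dd\nu$, where $\dd\nu$ is Lebesgue measure. Let $\pi_t$ be the probability measure on $\CC$ with density proportional to $\e^{tF_\nu}$. Then
\[
\LL F^{(t)}=\int\LL F_\nu\,\pi_t(\dd\nu)+t\sum_{\sigma,\tau}\RR(\sigma,\tau)\operatorname{Cov}_{\pi_t}(\partial_\sigma F_\nu,\partial_\tau F_\nu).
\]
The last sum is nonnegative, because it is the trace of a product of two positive semidefinite matrices. So \eqref{Lzero} gives $\E\int Z^{-m}\LL F_\nu\,\pi_t(\dd\nu)\le0$.

As $t\to\infty$, $\pi_t$ concentrates on the set of maximizers in \eqref{Phi}. The function $Z^{-m}\LL F_\nu$ is continuous in $\nu$ and is bounded, uniformly in $\nu$, by an exponential function of $\|X\|$. Fatou's lemma yields
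\begin{equation}\label{minL}
\E\Big[\min_{\nu\text{ maximizer}}Z^{-m}\LL F_\nu\Big]\le0.
\end{equation}

\medskip\noindent\textbf{Step 2.} \emph{Bound $\LL F_\nu$ from below at a maximizer.}

For fixed $\nu$, the quantities $Z^mS_\sigma$ and $Z^{m/2}T_\sigma$ are constant multiples of $\e^{mX_\sigma}$ and $\e^{mX_\sigma/2}$. With $\xi_\sigma=S_\sigma-TT_\sigma/M$, differentiation gives $Z^{-m}\partial_\sigma F_\nu=m\xi_\sigma$ and
\[
Z^{-m}\sum_{\sigma,\tau}\RR(\sigma,\tau)\,\partial_\sigma\partial_\tau F_\nu=m^2\sum_\sigma\xi_\sigma+\frac{m^2}{2M}\sum_{\sigma,\tau}(1-\RR(\sigma,\tau))T_\sigma T_\tau.
\]
Our choice of $m$ means that $m-1+\kappa=m\delta$. Therefore
\begin{equation}\label{LF}
\frac{\LL F_\nu}{mZ^m}=m\sum_\sigma\xi_\sigma(\delta-r_\sigma)+\sum_\sigma\xi_\sigma(K_\sigma-\kappa)+\frac m{2M}\sum_{\sigma,\tau}(1-\RR(\sigma,\tau))T_\sigma T_\tau.
\end{equation}

Now let $\nu$ be a maximizer, so that $0\le\xi_\sigma\le S_\sigma$ and $|\nu|\le M$. We bound the three sums in turn. Since $r_\sigma-\delta\le(1-\delta)\mu(\BB(\sigma))$, \eqref{holder} gives
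\[
\sum_\sigma\xi_\sigma(r_\sigma-\delta)\le(1-\delta)\sum_\tau\mu_\tau\sum_{\sigma\in\BB(\tau)}S_\sigma\le1-\delta.
\]
By H\"older's inequality,
\[
\sum_\sigma\xi_\sigma(\kappa-K_\sigma)\le\sum_\sigma\mu_\sigma^m(\kappa-K_\sigma)_+\,\nu_\sigma^{1-m}\le M^a\Delta.
\]
Keeping only the pairs with $\tau\notin\BB(\sigma)$ and using \eqref{holder} again,
\[
\sum_{\sigma,\tau}(1-\RR(\sigma,\tau))T_\sigma T_\tau\ge(1-\delta)T(T-1)\ge\frac{1-\delta}2(T^2-1).
\]
As $m(1-\delta)=1-\kappa$, the right side of \eqref{LF} is at least
\[
-(1-\kappa)-M^a\Delta+\frac{1-\kappa}{4M}\big(T_*(M)^2-1\big).
\]
Together with \eqref{minL}, this gives
\[
\frac{\E\,T_*(M)^2}{M}\le\frac1M+4+\frac{4M^a\,\E\Delta}{1-\kappa}\le6.
\]

\medskip\noindent\textbf{Step 3.} \emph{Integrate in $M$.}

By \eqref{Phi}, $\Phi_M$ is a convex function of $1/M$, and $-T^2$ is a subgradient for each maximizer. Hence $\Phi_M$ is locally Lipschitz in $M$, with derivative $T_*(M)^2/M^2$ almost everywhere. At $M=1$, Lemma~\ref{kkt} gives $\Phi_1\le S\le|\nu|^a\le1$. The hypothesis of the lemma remains true when $M$ is decreased. So Step 2 gives $\E\,\Phi_M\le1+\int_1^M6t^{-1}\,\dd t$.
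\end{proof}

\subsection{Proof of Proposition~\ref{finite}}\label{rounding}
By Lemma~\ref{key} and Markov's inequality, with probability at least $1-\eta$ we have both
\[
T_*(M)^2\le\frac{12M}\eta\qquad\text{and}\qquad\Phi_M\le\frac{2(1+6\log M)}\eta.
\]
Fix a realization of the disorder in this event. Choose a maximizer with $T=T_*(M)$, and let $z$, $s$ and $\lambda$ be as in Lemma~\ref{kkt}. Then $s^2\le12/(\eta M)$. From \eqref{kkteq} and the inequality $2sz\le az^2/2+2s^2/a$, we get
\begin{equation}\label{zbound}
z_\sigma^2\le\frac{2\lambda(\BB(\sigma))}a+\frac{48}{a^2\eta M}.
\end{equation}

Draw $k=\lceil\eta M|\lambda|\rceil$ independent centers from $\lambda/|\lambda|$, drawing none if $\lambda=0$. Since $|\lambda|\le\Phi_M$ and $M\ge3$,
\[
k\le2M(1+6\log M)+1\le15M\log M.
\]
A state $\sigma$ is left uncovered with probability at most $\e^{-y_\sigma}$, where $y_\sigma=\eta M\lambda(\BB(\sigma))$. Recall that $\mu_\sigma=\nu_\sigma z_\sigma^{2/m}$. By \eqref{zbound}, the expected uncovered mass is at most
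\[
(\eta M)^{-1/m}\sum_\sigma\nu_\sigma\Big(\frac{2y_\sigma}a+\frac{48}{a^2}\Big)^{1/m}\e^{-y_\sigma}
\le C_0(a)(\eta M)^{-1/m}|\nu|\le C_0(a)\eta^{-1/m}M^{-a/m}.
\]
Some choice of centers does at least as well as the average.\qed

\subsection{General state spaces}
We now prove Theorem~\ref{main}. Fix $n$, and choose states $\tau_1,\tau_2,\dots$ whose images under $\phi$ are dense in $\phi(\Sigma_n)$. Let $\psi_j(\sigma)$ be the first of $\tau_1,\dots,\tau_j$ whose image is nearest to $\phi(\sigma)$. Then $\phi\circ\psi_j\to\phi$ pointwise. It follows that $X\circ\psi_j\to X$ and $\e^{X\circ\psi_j}\to\e^X$ in $L^2(\P\otimes P_n)$.

Let $\tilde\mu$ be the Gibbs measure on $\Sigma_n$ with density proportional to $\e^{X\circ\psi}$, where $\psi=\psi_{j(n)}$. By taking $j(n)$ large, we can ensure that
\begin{equation}\label{approx}
\E\|\tilde\mu-\mu\|_{\mathrm{TV}}\le\frac1n,\qquad
\E\,\mu\Big(\|\phi\circ\psi-\phi\|+|K\circ\psi-K|>\frac1n\Big)\le\frac1n.
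\end{equation}
The image $\psi_*\tilde\mu$ is the Gibbs measure of a finite model, namely $H_n$ on the range of $\psi$ with reference measure $\psi_*P_n$. By \eqref{approx}, $(\kappa-K)_+\to0$ in probability in these finite models. Lemma~\ref{energy}(a) applies to them as well, so they satisfy \eqref{Kconv}.

Fix $\eps$ and $\eta$. For $\delta'\in[\delta,\kappa)$, define $a'$ and $m'$ by \eqref{am}, and put
\[
M(\delta')=3+\Big(\frac{2C_0(a')}\eps\Big)^{m'/a'}\Big(\frac2\eta\Big)^{1/a'}.
\]
This is continuous in $\delta'$. Fix $\delta'>\delta$ such that $M=M(\delta')\le2M(\delta)$. Then
\[
15M\log M\le C(a)\,\eta^{-1/a}\eps^{-m/a}\log\frac1{\eps\eta},\qquad\text{where}\quad\frac ma=\frac{1-\kappa}{\kappa-\delta}.
\]
By \eqref{Kconv} and Jensen's inequality, the hypothesis of Proposition~\ref{finite} holds for the finite models, with $\delta'$ in place of $\delta$, once $n$ is large. So with probability at least $1-\eta/2$, at most $15M\log M$ balls $\BB(\tau,\delta')$ carry $\psi_*\tilde\mu$-mass at least $1-\eps/2$.

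If $\psi(\sigma)\in\BB(\tau,\delta')$ and $\|\phi(\psi(\sigma))-\phi(\sigma)\|\le\delta'-\delta$, then $\sigma\in\BB(\tau,\delta)$. By \eqref{approx}, for large $n$ the balls $\BB(\tau,\delta)$ with the same centers carry $\mu$-mass at least $1-\eps$, with probability at least $1-\eta$.\qed

\section{Proof of Theorem~\ref{iff}}

In terms of $K$, condition \eqref{criterion} reads $\lim_{\gamma\downarrow0}\limsup_n\E\,\mu(K\le\gamma)=0$. The last assertion of the theorem follows from the first and Lemma~\ref{energy}(b).

\subsection{Sufficiency}
Given $\eps>0$, choose $\kappa\in(0,\frac12)$ with $\limsup_n\E\,\mu(K\le2\kappa)\le\eps^2/4$. Take $\delta=\kappa/2$. Choose $u$ with $I_a(u)\le\eps^2/4$, and then $k$ with $(1-u)^k\le\eps^2/4$. By \eqref{beta1} with $\gamma=\kappa$, we have $\E\langle(1-W_\delta)^k\rangle\le\eps^2$ for large $n$. So with probability at least $1-\eps$, we have $\langle(1-W_\delta)^k\rangle\le\eps$. This quantity is the mean mass left uncovered by $k$ centers drawn independently from $\mu$, so some choice of centers leaves at most $\eps$.

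\subsection{Necessity}
We first show that states whose energy is close to $\beta n$, or larger, are nearly orthogonal to one another.

\begin{lemma}\label{orth}
For $\gamma\in(0,\frac14]$, let $Q_\gamma=\langle\RR_{1,2}^2\,\one\{K(\sigma^1)\le\gamma,\,K(\sigma^2)\le\gamma\}\rangle$. Then
\[
\limsup_{n\to\infty}\E\,Q_\gamma\le C(\beta)\gamma^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $\chi=(1+\e^{K/\gamma})^{-1}$ and $\theta=1/(\gamma N)$. Then $|D_\sigma\chi(\tau)|\le\theta\chi(\tau)$ for all $\sigma$ and $\tau$. Put $A=\langle\chi\rangle$, $b=\langle\chi\phi\rangle$ and $\bar\phi=\langle\phi\rangle$. Note that $\|b\|\le A\le1$ and $r(\sigma)=\phi(\sigma)\cdot\bar\phi$. Also $A^{-1}\le1+\langle\e^{K/\gamma}\rangle$, so $A^{-1}$ has all moments.

By \eqref{Dh}, $D_\sigma A$ differs from $\phi(\sigma)\cdot b-Ar(\sigma)$ by at most $\theta A$. Apply Lemma~\ref{ibp} to $f=\chi(\sigma)A^{t-1}$ with $t=\sqrt\gamma\le\frac12$. Collecting terms gives
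\[
(1-t)\,\E\big[A^{t-2}\|b\|^2\big]\le\E\big[A^{t-1}\langle K\chi\rangle\big]-t\,\E\big[A^{t-1}\,b\cdot\bar\phi\big]+2\theta.
\]
The second term on the right is at most $t$. For the first, use $K\le\gamma\log(1/\chi)$ and the concavity of $x\log(1/x)$ to get
\[
A^{t-1}\langle K\chi\rangle\le\gamma A^t\log(1/A)\le\gamma/t.
\]
Since $A^{t-2}\ge1$, we conclude that
\begin{equation}\label{bsmall}
\E\|b\|^2\le4\sqrt\gamma+4\theta.
\end{equation}

Next apply Lemma~\ref{ibp} to $f=\chi(\sigma)\,\phi(\sigma)\cdot b$. By \eqref{Dh}, $D_\sigma(\phi(\sigma)\cdot b)$ differs by at most $\theta$ from
\[
\int\chi(\tau)\RR(\sigma,\tau)^2\mu(\dd\tau)-r(\sigma)\,\phi(\sigma)\cdot b.
\]
It follows that
\[
\E\langle\chi(\sigma^1)\chi(\sigma^2)\RR_{1,2}^2\rangle\le\E\langle(2r-K)\chi\,\phi\cdot b\rangle+2\theta\le C(\beta)\big(\E\|b\|^2\big)^{1/2}+2\theta,
\]
where the last step uses the Cauchy--Schwarz inequality and Lemma~\ref{energy}(a). Now use \eqref{bsmall}, together with the facts that $\chi\ge\frac14$ on $\{K\le\gamma\}$ and $\theta\to0$.
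\end{proof}

Suppose that $(\mu_n^\beta)$ is localized. Fix $\eps$, and let $k$ and $\delta$ be as in the definition. With $U=\{K\le\gamma\}$, the norm of $\int_U\phi\otimes\phi\,\dd\mu$ in $\ell^2\otimes\ell^2$ is $\sqrt{Q_\gamma}$. Pairing this vector with $\phi(\tau)\otimes\phi(\tau)$ shows that, for every $\tau$,
\[
\delta^2\mu(U\cap\BB(\tau,\delta))\le\int_U\RR(\sigma,\tau)^2\mu(\dd\sigma)\le\sqrt{Q_\gamma}.
\]
Therefore $\E\,\mu(U)\le2\eps+k\delta^{-2}(\E\,Q_\gamma)^{1/2}$ for large $n$. By Lemma~\ref{orth}, sending $n\to\infty$, then $\gamma\to0$, and then $\eps\to0$ proves \eqref{criterion}.\qed

\section{The radius and the exponents are optimal}\label{optimal}

Fix $q\in[0,1)$ and $c>0$. Let $P_n$ be uniform on $\Sigma_n=\{1,\dots,\lceil\e^{cn}\rceil\}$, and let
\[
H_n(\sigma)=\sqrt{qn}\,g_0+\sqrt{(1-q)n}\,g_\sigma,
\]
where the $g$'s are i.i.d.\ standard normal. Distinct states have overlap $q$, so $\BB(\sigma,\delta)=\{\sigma\}$ whenever $q\le\delta<1$. The term $g_0$ does not affect $\mu$, which is the Gibbs measure of a REM at inverse temperature $\hat\beta=\beta\sqrt{1-q}$. Assumptions (A1)--(A4) hold.

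We use the following standard facts about the REM; see \cite[Chapter 9]{Bov} and \cite[Chapter 1]{T03}, where $c=\log2$.
\begin{itemize}
\item If $\hat\beta<\sqrt{2c}$, then $p(\beta)=\hat\beta^2/2$, and the largest Gibbs weight tends to $0$ in probability.
\item If $\hat\beta>\sqrt{2c}$, then $p(\beta)=\hat\beta\sqrt{2c}-c$, and the ranked Gibbs weights converge in law to the Poisson--Dirichlet distribution $\mathrm{PD}(\sqrt{2c}/\hat\beta,0)$.
\end{itemize}
We also use two facts about a sequence $(w_j)$ with law $\mathrm{PD}(m,0)$, from \cite{PY}. A size-biased pick from it has law $\mathrm{Beta}(1-m,m)$, and $j^{1/m}w_j$ converges almost surely to a positive finite limit.

\subsection{The radius}
Take $q=\kappa$ and $c>\hat\beta^2/2$. Then $p'(\beta)=(1-\kappa)\beta$, while any bounded number of balls $\BB(\sigma,\kappa)$ has vanishing mass. So Theorem~\ref{main} is false for $\delta=\kappa$.

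\subsection{The exponents}
Given $0\le\delta<\kappa<1$, take $q=\delta$ and choose $c$ so that $\sqrt{2c}=m\hat\beta$. Then
\[
p'(\beta)=\sqrt{2c(1-\delta)}=m(1-\delta)\beta=(1-\kappa)\beta.
\]
Here $W_\delta(\sigma)=\mu(\{\sigma\})$, so the law of $W_\delta$ under $\E\,\mu$ converges to $\mathrm{Beta}(a,1-a)$. This gives equality in \eqref{beta2} and \eqref{beta3}.

Moreover, $k^{a/m}\sum_{j>k}w_j$ has a positive limit almost surely. So there is $c_0>0$ with the following property. For every small $\eps$ and all large $n$, with probability at least $2/3$, no collection of fewer than $c_0\eps^{-m/a}$ balls $\BB(\sigma,\delta)$ carries mass $1-\eps$. Thus the exponent $m/a=(1-\kappa)/(\kappa-\delta)$ in Theorem~\ref{main} cannot be lowered.

Finally, when $\delta=0$ we have $r(\sigma)=\mu(\{\sigma\})$, and so $\E\,\mu(r\le x)\to I_\kappa(x)$. Since $I_\kappa(x)$ is of order $x^\kappa$ as $x\to0$, the order of the bound in Theorem~\ref{cond} is optimal.

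\end{document}
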